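# Incoherent Surfaces and the Orderability of Mazur Homology Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a connected norm-minimizing surface of negative Euler characteristic meets a boundary torus of an irreducible 3-manifold in curves of both orientations. We show that every Dehn filling of that torus, except along those curves, carries a co-oriented taut foliation. It follows that the boundary of a Mazur manifold is $S^3$ or has left-orderable fundamental group if the 2-handle crosses the 1-handle three times. The same holds for any number of alternating crossings when a linking matrix is nonsingular. We also obtain twist families and satellite knots in $S^3$ all of whose nontrivial surgeries carry taut foliations.

## 1. Introduction

Call a closed 3-manifold *orderable* if its fundamental group is nontrivial and has a total order invariant under left multiplication. The L-space conjecture [BGW, Ju] predicts that three properties of an irreducible rational homology sphere are equivalent: being orderable, carrying a co-oriented taut foliation, and not being an L-space. A basic test is to decide which Dehn fillings of a homology solid torus $M$ have these properties.

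### 1.1. Representations and their limits

Culler and Dunfield [CuD] and Gao [Gao2] order fillings by deforming representations into $\widetilde{\mathrm{PSL}_2\mathbb R}$. They start from a root of the Alexander polynomial or a real place of a trace field, and obtain intervals of slopes whose endpoints are not specified.

Now let $M$ be the exterior of a knot generating $H_1(S^1\times S^2)$. Its homology sphere fillings are the boundaries of *Mazur manifolds*, the contractible 4-manifolds with one handle of each index $0,1,2$. Here the Alexander polynomial is $1$ and $M(0)$ is reducible, so neither main theorem of [Gao2] applies. Gao [Gao1] even found such an $M$ with infinitely many homology sphere fillings that have no nontrivial $\mathrm{PSL}_2\mathbb R$ representation. Yet the only Mazur boundary that is an L-space is $S^3$ [CT], so all the others should be orderable.

### 1.2. Incoherent surfaces

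We work instead with the punctured sphere in $M$. Its boundary curves are not all oriented alike, and this can be used to build foliations.

Let $M$ be a compact, connected, oriented, irreducible 3-manifold whose boundary is a torus $T$ or two tori $T\cup T'$. An *incoherent surface* is a connected, co-oriented, non-separating, properly embedded surface $Q$ such that:

- $Q\cap T$ consists of essential circles, of slope $\sigma$ say, not all co-oriented in the same direction;
- $Q\cap T'$ is one essential circle $c'$, if $T'$ is present.

In Section 3 we associate to $Q$ a sutured manifold, its *tubed complement*. It is taut whenever $Q$ is norm-minimizing and $\chi(Q)<0$.

**Theorem 3.1.** *If the tubed complement of $Q$ is taut, then for every slope $\alpha\ne\sigma$ on $T$ the filling $M(\alpha)$ has a co-oriented taut foliation. If $T'$ is present, the foliation meets it transversely, without Reeb annuli, and has $c'$ as a closed leaf there.*

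### 1.3. Main results

**Theorem 5.1.** *Let $M$ be an irreducible $\mathbb Z$-homology solid torus and $R$ a Seifert surface of minimal genus. Suppose an embedded annulus joins a non-separating curve of $R$ to $\partial M$ and is otherwise disjoint from $R$. Then $M(r)$ has a co-oriented taut foliation for every slope $r\neq0$, and every homology sphere filling of $M$ is orderable.*

The *wrapping number* of a knot in $S^1\times S^2$ is its least number of intersections with a non-separating sphere. Its *winding number* is the absolute value of the algebraic count. In a solid torus we use meridian discs instead. Zigzag knots and their clasp matrices are defined in Section 4.2.

**Theorem 5.2.** *Let $K\subset S^1\times S^2$ be a knot such that either*

*(a) $K$ has winding number $w\ge1$ and wrapping number $w+2$, or*

*(b) $K$ is a zigzag knot with nonsingular clasp matrix.*

*Then every nontrivial surgery on $K$ has a co-oriented taut foliation, and those that are integral homology spheres are orderable. In particular, if the 2-handle of a Mazur manifold crosses the 1-handle three times, its boundary is $S^3$ or is orderable.*

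So all three properties in the L-space conjecture hold for these homology spheres other than $S^3$. There is no restriction on how the strands of $K$ are knotted.

**Theorem 6.1.** *Let $K\cup c\subset S^3$ be a link with $c$ unknotted. Suppose $K$ has winding number $w\geq1$ and wrapping number $w+2$ in the exterior of $c$. Let $K_k$ be the result of giving $K$ $k$ full twists along $c$. If $|k|$ is large enough, then every nontrivial surgery on $K_k$ has a co-oriented taut foliation, and $1/j$ surgery is orderable for all $j\ne0$.*

Our results stop short of the full conjecture in two ways. They do not cover every Mazur manifold, and for a rational homology sphere filling they give orderability only when $|H_1|\le2$.

The closest results concern surgeries on two-bridge links, by Santoro and Zhou [SZ], and $(1,1)$-knots in $S^1\times S^2$, by Lyu and Nie [LN]. Gabai [Ga2] treated fillings of a torus that a norm-minimizing surface misses. Floer-theoretic counterparts of Theorems 5.2 and 6.1 appear in [NW, CT] and [BM].

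Several ideas below are borrowed. Placing cusps around a boundary torus by means of a surface with boundary goes back to Hatcher [Ha] and Wu [Wu], and Delman and Roberts [DR] use it to produce foliations. Adjusting holonomy by infinite repetition is a device of Gabai [Ga5] and Li [Li]. The shears in Section 3.2 follow Roberts [Ro] and Li and Roberts [LR].

## 2. Background

All foliations are co-oriented and may be merely topological. A foliation transverse to the boundary is *taut* if every leaf meets a closed transversal. By [Ca, CKR], we may smooth the leaves and keep tautness.

### 2.1. Foliations and orders

We use three known facts.

1. A rational homology sphere with a taut foliation is not an L-space [OS, Bo, KR].
2. It is orderable if the foliation has zero Euler class [BH], by Thurston's universal circle [CaD]. The Euler class of a co-oriented plane field is divisible by $2$, so this applies whenever $|H_1|\le2$.
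3. A foliation transverse to the boundary that is not taut has a *dead end* [Go]. This is a compact region whose frontier is a nonempty union of compact leaves, all co-oriented inward.

### 2.2. Holonomy and shears

A foliation of an annulus that is tangent to the boundary and has no Reeb annuli is the suspension of some $f\in\mathrm{Homeo}_+[0,1]$, its *holonomy*. The conjugacy class of $f$ determines the foliation. We write $\sim$ for conjugacy, and $f\oplus g$ for the result of stacking $g$ on top of $f$.

Let $\delta\times J$ be an embedded transverse rectangle in a foliated 3-manifold. Suppose each arc $\delta\times\{t\}$ lies in a leaf and $\partial\delta\times J$ lies in the boundary. To *shear* by $f\in\mathrm{Homeo}_+(J)$ is to cut along the rectangle and reglue by $\mathrm{id}\times f$. This gives a new foliation of the same manifold. The boundary holonomy at each end of $\delta$ is composed with $f^{\pm1}$.

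**Lemma 2.1.** *For every finite set $\mathcal S\subset\mathrm{Homeo}_+[0,1]$ there is $\omega$ with $\omega^{-1}\sim\omega$ and $\omega\oplus f\oplus\omega\sim\omega$ for all $f\in\mathcal S$.*

*Proof.* We may assume $\mathcal S$ is nonempty and closed under inverses. Colour the gaps of the middle-thirds Cantor set by $\mathcal S$ so that every colour occurs between any two gaps. Let $\omega$ fix the Cantor set and act on each gap by an affine copy of its colour.

The gaps form a countable dense order without endpoints in which every colour is dense. By back-and-forth, any two such coloured orders are isomorphic. An isomorphism extends to a homeomorphism of $[0,1]$ that is affine on gaps. Hence this description determines $\omega$ up to conjugacy. Both $\omega^{-1}$ and $\omega\oplus f\oplus\omega$ fit the description. ∎

### 2.3. Sutured manifolds

The boundary of a sutured manifold $(N,\gamma)$ is $R_+\cup\gamma\cup R_-$. For us $\gamma$ is a union of annuli, the *sutures*. The surface $R_+$ is co-oriented outward and $R_-$ inward, and both are nonempty. We call $N$ *taut* if it is irreducible and $R_+\cup R_-$ is incompressible and norm-minimizing in $H_2(N,\gamma)$.

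**Theorem 2.2** (Gabai [Ga1, Theorems 4.2 and 5.1]). *A connected taut sutured manifold has a foliation tangent to $R_\pm$ and transverse to $\gamma$, with no Reeb annuli on $\gamma$. Every leaf, including the boundary leaves, meets a closed transversal or a transverse arc from $R_-$ to $R_+$.*

The following feature of Gabai's construction is needed only in Section 3.2.

**Lemma 2.3.** *Suppose the core of a suture $\gamma'$ has infinite order in $H_1(N)$. Then the foliation can be chosen so that the holonomy of $\gamma'$ moves all interior points up. It can also be chosen to move them all down.*

*Proof.* Choose $y\in H_2(N,\partial N)$ having nonzero intersection number with the core. By [Ga2, Lemma 0.7], $y$ is represented by a groomed surface $S$ that gives a taut decomposition. Since $S$ is groomed, all arcs of $S\cap\gamma'$ cross $\gamma'$ in the same direction.

Begin a hierarchy with $S$ and construct the finite depth foliation as in [Ga1, §5]; see also [Ga2, §1] and [Ga3, §4]. The last step spins $S$ onto $R_+$ and $R_-$. An arc of $S\cap\gamma'$ thereby extends to a leaf of $\gamma'$ that spirals from one boundary circle to the other. So $\gamma'$ has no closed interior leaf. Replacing $y$ by $-y$ reverses the spiral. ∎

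## 3. Foliations from incoherent surfaces

### 3.1. Definition and main property

Let $Q\subset M$ be an incoherent surface. Thicken it to $Q\times[0,1]$, co-oriented by the second coordinate, and let $N$ be the closure of the complement. Since $Q$ is non-separating, $N$ is connected.

Let $c_1,\dots,c_n$ be the circles of $Q\cap T$. The strips $c_i\times[0,1]$ cut $T$ into annuli lying in $\partial N$. Such an annulus is of one of two kinds.

- If the two adjacent circles are co-oriented alike, the annulus joins $Q\times\{1\}$ to $Q\times\{0\}$. We declare it a suture.
- Otherwise both of its ends lie on $Q\times\{0\}$, or both on $Q\times\{1\}$. We call it *horizontal*.

Let $R_+$ be $Q\times\{0\}$ together with the horizontal annuli attached to it. Define $R_-$ in the same way from $Q\times\{1\}$. If $T'$ is present, $\gamma'=T'\cap N$ is one more suture. The resulting sutured manifold $(N,\gamma)$ is the **tubed complement** of $Q$. Both $R_+$ and $R_-$ are connected, and $\chi(R_\pm)=\chi(Q)$.

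A *run* is a maximal sequence of consecutive circles $c_i$ that are co-oriented alike. There are $2m$ runs for some $m\ge1$. The co-orientation orders each run, so it has a first and a last circle, which may coincide.

The strips of the $j$th run, together with the sutures between them, form an annulus $V_j\subset T$. It starts at a horizontal annulus in $R_+$ and ends at one in $R_-$. Around $T$, the $V_j$ alternate with the horizontal annuli.

**Lemma 3.1.** *The tubed complement is taut in each of the following cases:*

*(a) $\chi(Q)<0$ and $Q$ is norm-minimizing in $H_2(M,\partial M)$;*

*(b) $\chi(Q)<0$, the surfaces $R_\pm$ have boundary, and $H_1(N,R_-;\mathbb Q)=0$.*

*Proof.* A sphere in $N$ bounds a ball in $M$. The ball misses $Q$, because $Q$ is connected and meets $\partial M$. So $N$ is irreducible.

(a) We have $\gamma\subset\partial M$, and each of $R_\pm$ represents $[Q]$ in $H_2(M,\partial M)$. Any surface homologous to $R_+\cup R_-$ in $(N,\gamma)$ therefore has norm at least $-2\chi(Q)$. So $R_+\cup R_-$ is norm-minimizing. Compressing a connected surface of negative Euler characteristic lowers its norm, so $R_\pm$ are incompressible.

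(b) An irreducible balanced sutured manifold with $H_1(N,R_-;\mathbb Q)=0$, other than a ball or a solid torus, is taut [FK]. ∎

**Theorem 3.1.** *If the tubed complement of $Q$ is taut, then for every slope $\alpha\ne\sigma$ on $T$ the filling $M(\alpha)$ has a co-oriented taut foliation. If $T'$ is present, the foliation meets it transversely, without Reeb annuli, and has $c'$ as a closed leaf there.*

*Proof.* Write $M(\alpha)=N\cup(Q\times[0,1])\cup Z$, where $Z$ is the filling solid torus.

**Step 1: foliating the pieces.** Make $Z$ a sutured manifold with sutures $V_1,\dots,V_{2m}$. Let $R_-(Z)$ consist of the horizontal annuli in $R_+$, and $R_+(Z)$ of those in $R_-$. Since $\alpha\neq\sigma$, these annuli are incompressible in $Z$. They have norm zero, so $Z$ is taut.

Foliate $N$ and $Z$ by Theorem 2.2, and foliate $Q\times[0,1]$ as a product. Each $V_j$ now has two foliations, co-oriented alike. From the side of $Z$ it has some holonomy $g_j$. From the side of $M$ it has holonomy
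$$\mathrm{id}\oplus h_j\oplus\mathrm{id}.$$
The outer summands are the bottom third of the first strip and the top third of the last strip. Apply Lemma 2.1 to the set of all $g_j$ and $h_j$ to obtain $\omega$.

**Step 2: matching holonomies.** Group the $2m$ runs into pairs. Choose $m$ disjoint arcs in $Q$, each joining the last circles of a pair. This is possible because an arc between different boundary circles does not separate. For each such arc $\delta$, shear by $\omega$ along $\delta\times[\frac23,1]$. Do the same over $[0,\frac13]$ with $m$ disjoint arcs joining the first circles. The holonomy of $V_j$ from the side of $M$ becomes
$$\omega^{\pm1}\oplus h_j\oplus\omega^{\pm1}\sim\omega.$$

Next attach to each annulus of $R_\pm(Z)$ a collar foliated as a suspension with holonomy $\omega$. This does not change the sutured manifold $Z$. The holonomy of $V_j$ from the side of $Z$ becomes
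$$\omega^{\pm1}\oplus g_j\oplus\omega^{\pm1}\sim\omega.$$

**Step 3: gluing.** On each $V_j$ choose a homeomorphism that matches the two foliations and preserves each boundary circle with its orientation. Extend these maps over the horizontal annuli. The resulting homeomorphism of $T$ is isotopic to a power of the Dehn twist along $\sigma$. Cancel that power by twisting inside one horizontal annulus. Gluing $Z$ by the corrected map still produces $M(\alpha)$.

The foliations match across faces, so it remains to check the circles $c_i\times\{0\}$ and $c_i\times\{1\}$, where all three pieces meet. Take local coordinates in which leaves are horizontal.

- If the circle bounds a horizontal annulus, then $N$ occupies the lower or upper half-space. The other half-space is divided by a vertical half-plane between $Q\times[0,1]$ and $Z$.
- If the circle bounds a suture of $N$, then $Z$ occupies one side of a vertical plane. The other side is divided by a leaf between $N$ and $Q\times[0,1]$.

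In both cases we have a foliated chart, and the co-orientations agree. The assertion about $T'$ holds because $T'$ is the union of the suspensions $\gamma'$ and $c'\times[0,1]$.

**Step 4: tautness.** Call a loop *positive* if it is a concatenation of the following kinds of path, not all of the last kind:

- positively transverse arcs in $N$ or $Z$;
- upward segments $\{p\}\times[0,1]$ that miss the shearing rectangles;
- paths in $R_+$ or $R_-$.

Recall that $R_\pm$ are connected. A transverse arc across $N$ runs from $R_-$ to $R_+$, so it closes up to a positive loop by way of a segment $\{p\}\times[0,1]$. A segment $\{p\}\times[0,1]$, or a transverse arc across $Z$, runs from $R_+$ to $R_-$. It closes up by way of an arc across $N$.

By Theorem 2.2, every leaf of each of the three pieces therefore meets a positive loop. Tilting the leafwise paths slightly turns that loop into a closed transversal through the same leaf. ∎

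### 3.2. Filling the second torus

**Proposition 3.2.** *Suppose $\partial M=T\cup T'$, the tubed complement of $Q$ is taut, and $c'$ has infinite order in $H_1(M)$. Then the slope $c'$ has a neighbourhood $\mathcal U$ such that $M(\alpha,\beta)$ has a co-oriented taut foliation for every $\alpha\ne\sigma$ and every rational slope $\beta\in\mathcal U\setminus\{c'\}$.*

*Proof.* We insert two more shears before choosing $\omega$.

Foliate $N$ by Lemma 2.3, with holonomy moving up on $\gamma'$. Let $C\subset T'$ be a closed transversal made of a segment $\{x\}\times[0,1]$ and a spanning arc of $\gamma'$. The holonomy $h\colon C\to C$ along $c'$ fixes $[0,1]$ pointwise and moves all other points up.

Since $c'$ has infinite order, the signs of the $c_i$ do not sum to zero. So some run contains at least two circles. Choose disjoint arcs $\delta_1,\delta_2\subset Q$ that start on $c'$ just before $x$, in this order. Let $\delta_1$ end on the last circle of that run and $\delta_2$ on the first.

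Let $U\subset Q$ be a contractible neighbourhood of these arcs and of the short arc of $c'$ joining them to $x$. For small $\eta$, the product foliation on $U\times[0,1]$ extends to a product chart $U\times[-\eta,1+\eta]$. Set
$$D_1=\delta_1\times[-\eta,\tfrac23],\qquad D_2=\delta_2\times[\tfrac13,1+\eta].$$
The ends of these rectangles lie in $\partial M$. Indeed, a suture lies below the last strip of the run and above the first.

For $i=1,2$ pick $p_i\in U$ beside $\delta_i$. Since $R_\pm$ are connected, some transverse arc across $N$ completes $\{p_i\}\times[0,1]$ to a closed transversal $\tau_i$. After shrinking $\eta$, we may assume $\tau_i$ meets the chart exactly in $\{p_i\}\times[-\eta,1+\eta]$.

**The boundary holonomy.** Shearing along $D_1,D_2$ by $f_1,f_2$ replaces $h$ by $f_2f_1h$. Any homeomorphism $F$ supported in $[-\eta,1+\eta]$ with $F(\frac12)\in(\frac13,\frac23)$ has the form $f_2f_1$. To see this, take $f_1=F$ on $[-\eta,\frac12]$, extend $f_1$ to be the identity from $\frac23$ on, and put $f_2=Ff_1^{-1}$.

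Fix $F_0$, supported in $[-\eta,1+\eta]$, that moves each interior point up by less than $0.05$. Then $g_0=F_0h$ moves every point of $C$ up. Let $J\subset C$ be the arc running upward from $0.55$ around to $0.45$. Let $J^+$ be its extension to $g_0(0.45)$.

Identify $[0.55,g_0(0.55)]$ with $[0,1]$ and extend by iterating $g_0$. By compactness this gives a coordinate $u\colon J^+\to[0,\ell]$, with $\ell$ finite, such that $u\circ g_0=u+1$ on $J$.

For any $\Lambda>\ell$, extend $u$ to a homeomorphism $C\to\mathbb R/\Lambda\mathbb Z$, and let $g$ be the map $u\mapsto u+1$. Then $g=g_0$ on $J$, and $g$ sends $(0.45,0.55)$ into $(\frac13,\frac23)$. So $F=gh^{-1}$ has the form $f_2f_1$. After these shears, $T'$ is foliated linearly with rotation number $1/\Lambda$.

As $\Lambda$ ranges over the rationals greater than $\ell$, we obtain foliations by circles of every rational slope on one side of $c'$ and close to it. The number $\ell$ does not depend on $\alpha$. The downward case of Lemma 2.3 gives the other side.

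**Filling $T$.** The new shears leave alone the bottom third of each first strip and the top third of each last strip. They only change one $h_j$. The arcs of Step 2 can be chosen to miss $U$. So Steps 1–3 apply and give a foliation $\mathcal F$ of $M(\alpha)$.

Suppose $\mathcal F$ has a dead end with frontier $L$. No leaf of $L$ meets a closed transversal, whereas every leaf meeting $D_i$ meets $\tau_i$. Thus $L$ misses $D_1\cup D_2$. It also misses $R_\pm$, whose points lie on leaves meeting these rectangles.

Hence $L\cap N$ is a union of leaves of the unsheared foliation of $N$. Form positive loops as in Step 4 using that unsheared foliation. They cross $L$ only inward, and at least one of them does cross it. This is impossible, so $\mathcal F$ is taut.

Finally, cap off the circles on $T'$ by meridian discs of the second filling torus. Every leaf still meets a closed transversal. ∎

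## 4. Examples

### 4.1. One reversed strand

**Lemma 4.1.** *Let $K$ be a knot in $S^1\times S^2$ or in a solid torus, with winding number $w\geq1$ and wrapping number $w+2$. Then its exterior $M$ is irreducible. A sphere or meridian disc realizing the wrapping number gives an incoherent surface $Q$ with taut tubed complement.*

*Proof.* A sphere missing $K$ separates, because $w\neq0$. It therefore bounds a ball, and the ball cannot contain $K$. So $M$ is irreducible. One intersection of $K$ with the sphere or disc has the opposite sign to the rest, so $Q$ is incoherent. Its Euler characteristic is $-w$ or $-w-1$ respectively. By Lemma 3.1(a), it suffices to show that $Q$ is norm-minimizing.

Let $S$ be a norm-minimizing surface in the class $[Q]$. Cap off its inessential boundary circles, and join adjacent circles of opposite orientation by annuli. Neither operation raises the norm. Now $\partial S$ consists of $w$ coherent meridians of $K$, together with $c'$ in the solid torus case.

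Every component of $S$ has meridional or empty boundary on $T$, so it represents a multiple of $[Q]$. Hence one component $S_0$ contains all of $\partial S$. Capping it off with meridian discs of $K$ gives a non-separating surface that meets $K$ only $w$ times. By the definition of wrapping number, this surface has positive genus. Therefore $-\chi(S_0)\ge-\chi(Q)$. ∎

### 4.2. Many reversed strands

Call $K\subset S^1\times S^2$ a *zigzag knot* if it crosses a level sphere $2g+1\geq3$ times, with successive signs $+,-,+,\dots,-,+$.

Cutting along the sphere gives $S^3$ with two balls removed. The knot becomes one arc joining the balls, $g$ arcs returning to the first ball, and $g$ arcs returning to the second. Close up the returning arcs inside their balls to form loops $a_1,\dots,a_g$ and $b_1,\dots,b_g$. The *clasp matrix* of $K$ is
$$\big(\mathrm{lk}(a_i,b_j)\big)_{i,j}.$$

**Lemma 4.2.** *If the clasp matrix is nonsingular, the punctured level sphere has taut tubed complement.*

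*Proof.* The exterior of $K$ is irreducible, as in Lemma 4.1. The manifold $N$ is the complement in $S^3$ of the handlebody formed by the two balls and the thickened arcs. By Alexander duality, $H_1(N)$ is free on the meridians of the $a_i$ and $b_j$. The coordinates of a class are its linking numbers with these loops.

Say $R_-$ is the sphere tubed along the $a_i$. It has genus $g$ and one boundary circle. Its first homology has a basis consisting of the meridians of the $a_i$ and curves parallel to the $a_i$. In these bases, $H_1(R_-)\to H_1(N)$ is block triangular. Its diagonal blocks are the identity and, up to transposition, the clasp matrix. So $H_1(N,R_-;\mathbb Q)=0$, and Lemma 3.1(b) applies. ∎

This condition is easy to meet. Start with any zigzag knot, and add $k$ full twists between $a_i$ and $b_i$ for every $i$. This adds $kI$ to the clasp matrix, so the result is nonsingular for all but at most $g$ values of $k$.

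## 5. Homology solid tori and orderability

**Theorem 5.1.** *Let $M$ be an irreducible $\mathbb Z$-homology solid torus and $R$ a Seifert surface of minimal genus. Suppose an embedded annulus joins a non-separating curve of $R$ to $\partial M$ and is otherwise disjoint from $R$. Then $M(r)$ has a co-oriented taut foliation for every slope $r\neq0$, and every homology sphere filling of $M$ is orderable.*

*Proof.* The surface $R$ is norm-minimizing and incompressible, and $\chi(R)<0$. The end of the annulus on $\partial M$ is therefore essential. It misses $\partial R$, so it is a longitude.

Cut $R$ along the non-separating curve and attach two parallel copies of the annulus. The result $Q$ is connected, is homologous to $R$, and has $\chi(Q)=\chi(R)$. Its two new boundary circles have opposite orientations. So $Q$ is a norm-minimizing incoherent surface of slope $0$.

Lemma 3.1(a) and Theorem 3.1 give the foliations. Fact 2 of Section 2.1 gives orderability. ∎

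**Theorem 5.2.** *Let $K\subset S^1\times S^2$ be a knot such that either*

*(a) $K$ has winding number $w\ge1$ and wrapping number $w+2$, or*

*(b) $K$ is a zigzag knot with nonsingular clasp matrix.*

*Then every nontrivial surgery on $K$ has a co-oriented taut foliation, and those that are integral homology spheres are orderable. In particular, if the 2-handle of a Mazur manifold crosses the 1-handle three times, its boundary is $S^3$ or is orderable.*

*Proof.* By Lemma 4.1 or Lemma 4.2, Theorem 3.1 applies with $\sigma$ the meridian of $K$. Orderability again follows from Fact 2.

For the last statement, the attaching circle has winding number $1$ and wrapping number $1$ or $3$. If the wrapping number is $3$, we are in case (a). If it is $1$, the exterior is a solid torus by the light bulb trick, and the boundary of the Mazur manifold is $S^3$. ∎

## 6. Twisting and orderability

**Theorem 6.1.** *Let $K\cup c\subset S^3$ be a link with $c$ unknotted. Suppose $K$ has winding number $w\geq1$ and wrapping number $w+2$ in the exterior of $c$. Let $K_k$ be the result of giving $K$ $k$ full twists along $c$. If $|k|$ is large enough, then every nontrivial surgery on $K_k$ has a co-oriented taut foliation, and $1/j$ surgery is orderable for all $j\ne0$.*

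*Proof.* Let $M$ be the link exterior, with $T$ around $K$ and $T'$ around $c$. Take $Q$ from Lemma 4.1. Then $\sigma$ is the meridian of $K$, and $c'$ is the longitude of $c$. In $H_1(M)$ we have $[c']=\pm w[\sigma]$, which has infinite order.

The exterior of $K_k$ is the $-1/k$ filling of $T'$, and its meridian is still $\sigma$. For large $|k|$, the slope $-1/k$ lies in the neighbourhood $\mathcal U$ of Proposition 3.2. That proposition gives the foliations, and Fact 2 gives orderability. ∎

The same surface handles satellites. The case of winding number zero with a fibered companion is due to Boyer, Gordon and Hu [BGH2].

**Corollary 6.2.** *Let $P$ be a pattern with winding number $w\ge1$ and wrapping number $w+2$, and let $K_0$ be a nontrivial fibered knot. Then every nontrivial surgery on the satellite $P(K_0)$ has a co-oriented taut foliation.*

*Proof.* The surgered manifold is the union of the surgered solid torus $P(r)$ and the exterior of $K_0$.

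The pattern is not a braid, since its wrapping and winding numbers differ. It is not cabled, since for a cabled pattern they differ by $0$ or by at least $4$. So $P(r)$ is irreducible with incompressible boundary [Ga4, Sch].

A slope is *detected* if some taut foliation meets the boundary transversely, without Reeb annuli, and has a closed leaf of that slope there. By Lemma 4.1 and Theorem 3.1, the meridian of $K_0$ is detected in $P(r)$.

Two results of [BGH1] finish the proof. First, the meridian of a nontrivial fibered knot is detected in its exterior. Second, gluing two irreducible manifolds along incompressible boundary tori so as to match detected slopes yields a manifold with a taut foliation. ∎

## 7. Unsolved Problems

1. Is the boundary of every Mazur manifold $S^3$ or orderable? Our argument gives nothing when the tubed complement is not taut, which can happen only for wrapping number at least five.

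2. Are all the fillings in Theorem 5.1 orderable? We reach only those with $|H_1|\le2$, because the universal circle need not lift to the line for the others.

3. Does Theorem 6.1 hold whenever the wrapping number exceeds the winding number? Can the number of exceptional $k$ be bounded independently of the link?
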